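\documentclass[11pt,reqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}{Remark}

\newcommand{\Rplus}{\mathbb{R}_{>}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\H}{\mathcal{H}}
\newcommand{\ci}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\starse}{\perp_{*}}
\newcommand{\cd}{\,|\,}
\newcommand{\pa}{\mathrm{pa}}
\newcommand{\fa}{\mathrm{fa}}

\title{A Short Proof of the Markov Properties\\ of Max-linear Bayesian Networks}
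\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Am\'endola, Kl\"uppelberg, Lauritzen and Tran showed that $*$-separation implies
conditional independence in a max-linear Bayesian network, whether it is applied to
the source DAG of a context, to the critical DAG, or to the conditional reachability
DAG. We give a short proof of all three statements for arbitrary atom-free
innovations. It uses two observations. The coefficients generate a countable group,
whose cosets reveal which observed nodes are driven by the same innovation; and a
product measure conditioned on a rectangle is a product measure. No tropical
spectral theory, classification of impact graphs, or formula for the conditional
distribution is needed. The same method gives the completeness theorems for
innovations with positive densities, and an example shows that atom-freeness alone
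does not suffice for these.
\end{abstract}

\section{Introduction}

Gissibl and Kl\"uppelberg \cite{GK} proposed recursive max-linear equations as a
model for the propagation of extreme events. Let $\D$ be a directed acyclic graph
(DAG) on $V=\{1,\dots,d\}$, and let $C=(c_{ij})$ be a non-negative matrix with
$c_{ij}=0$ unless $j\to i$ is an edge. Let the \emph{innovations} $Z_1,\dots,Z_d$
be independent, each with an atom-free distribution of support
$\Rplus=(0,\infty)$. The \emph{max-linear Bayesian network} $X$ is defined by
$X_i=Z_i\vee\bigvee_{j\in\pa(i)}c_{ij}X_j$. Repeated substitution gives
\begin{equation}\label{eq:model}
X_i=\bigvee_{j\in V}c^*_{ij}Z_j,\qquad i\in V,
\end{equation}
where $c^*_{ii}=1$ and, for $j\ne i$, $c^*_{ij}$ is the largest product of edge
weights along a directed path from $j$ to $i$, or zero if there is no such path.

These networks have conditional independences that $d$-separation misses
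\cite{KL}. The following example is taken from \cite{AKLT}.

\begin{example}[Cassiopeia]\label{ex:cass}
Give unit weights to $1\to4\leftarrow2\to5\leftarrow3$ and observe $X_4=x_4$ and
$X_5=x_5$. If $x_4<x_5$, the first value was produced by one of $Z_1,Z_2,Z_4$ and
the second by one of $Z_3,Z_5$. The case $x_4>x_5$ is symmetric. If $x_4=x_5$, then
almost surely $Z_2$ produced both. In no case do $Z_1$ and $Z_3$ compete to explain
the same value, and indeed $X_1\ci X_3\cd X_{\{4,5\}}$, although $1$ and $3$ are
$d$-connected.\hfill$\Box$
\end{example}

Am\'endola, Kl\"uppelberg, Lauritzen and Tran \cite{AKLT} accounted for this by a
criterion called $*$-separation, written $\starse$. They apply it to three derived
graphs, whose definitions we recall in Sections~\ref{sec:aux} and~\ref{sec:markov}.
Their main theorem \cite[Theorems 5.12, 5.14 and 5.15]{AKLT} is the following.

\begin{theorem}\label{thm:main}
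Let $X$ be a max-linear Bayesian network over $\D$ with coefficient matrix $C$, and
let $I,J,K\subseteq V$ be disjoint.
\begin{enumerate}[{\rm(a)}]
\item There is a version of the conditional distribution given $X_K$ such that, in
every possible context $\{X_K=x\}$,
\[
I\starse J\cd K\text{ in the source DAG }\C(x)\implies X_I\ci X_J\cd X_K=x.
\]
Equivalently, every version has this property for almost every $x$.
\item If $I\starse J\cd K$ in the critical DAG $\D^*_K(C)$, then $X_I\ci X_J\cd X_K$.
\item If $I\starse J\cd K$ in the conditional reachability DAG $\D^*_K$, then
$X_I\ci X_J\cd X_K$, whatever the matrix $C$ supported on $\D$.
\end{enumerate}
\end{theorem}

The proof in \cite{AKLT} first characterizes the impact graphs by a tropical
eigenvalue condition (Theorem 3.3 there). It then studies a partition of the nodes
into four classes (Proposition 3.18) and removes the redundant terms from the
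equations of a context (Theorem 4.3). Later work on Markov equivalence \cite{AHST},
structure learning \cite{AHN} and maxoids \cite{BFHN} builds on the theorem, and we
know of no other proof.

Our proof consists of three short lemmas. {\bf Lemma}~\ref{lem:colour} shows that
the possible sources of the observations fall into disjoint blocks.
{\bf Lemma}~\ref{lem:split} shows that two complementary sets of innovations stay
independent under conditioning, provided we know which of the two produced each
observation. {\bf Lemma}~\ref{lem:edges} raises a single innovation to find the
required edges in the derived graphs. Apart from the existence and uniqueness of
regular conditional distributions, nothing is quoted.

The closest earlier work besides \cite{AKLT} is that of Wang and Stoev \cite{WS}.
For innovations with densities they compute the conditional distribution in a
general max-linear model, and their Theorem~2 factorizes it over blocks. Our bounds
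$\beta_j$ and the idea of blocks come from there; conditioning on the hitting
scenario is also central in \cite{DE}. Lemma~\ref{lem:split} replaces this
computation and needs no densities. It is an instance of the rectangle argument
familiar from communication complexity \cite{KN}. That special ratios between
coordinates betray a common source is used in \cite{GKL} and
\cite[Lemma 3.13]{AKLT}; the cosets below handle all such ratios at once.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:aux} treats impact
graphs and blocks. Section~\ref{sec:rep} gives a criterion for independence in a
context, from which Theorem~\ref{thm:main} is deduced in Section~\ref{sec:markov}.
Section~\ref{sec:complete}, which is not needed for Theorem~\ref{thm:main}, derives
the converses.

\section{Preliminaries}\label{sec:prelim}

\subsection{Paths and sources}
We number the nodes so that $j\to i$ implies $j<i$. A directed path from $j$ to $i$
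is \emph{critical} if its weight is $c^*_{ij}>0$, and it \emph{factors through} $K$
if one of its interior nodes is in $K$. Concatenating paths gives
$c^*_{ik}c^*_{kj}\le c^*_{ij}$, with equality when $k$ is on a critical path from
$j$ to $i$. Hence
\begin{equation}\label{eq:mono}
X_i\ge c^*_{ij}X_j\ge c^*_{ij}Z_j .
\end{equation}

We take $Z$ to be the identity map on $\Rplus^V$. A point $z$ is \emph{untied} if
for every $i$ the maximum in \eqref{eq:model} is attained by a single index. This
index is the \emph{source} $\rho(i)$ of $i$ at $z$. If $\rho(i)=j$ and $k$ is on a
critical path from $j$ to $i$, then $c^*_{ik}X_k\le X_i=c^*_{ik}c^*_{kj}z_j$, and
so
\begin{equation}\label{eq:source}
\rho(k)=j .
\end{equation}
Taking $k=j$ shows that $X_j=z_j$ whenever $j$ is a source.

\subsection{Conditioning}
Fix $K\subseteq V$. The letter $x$ always denotes a value of $X_K$, and the set
$\{X_K=x\}$ is called a \emph{context}. We write $\P_x$ for a regular conditional
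distribution of $Z$ given $X_K=x$; ``almost every $x$'' refers to the law of $X_K$.
Thus $X_I\ci X_J\cd X_K$ holds if and only if $X_I$ and $X_J$ are independent under
$\P_x$ for almost every $x$. Put
\[
\beta_j=\beta_j(x)=\min\{x_k/c^*_{kj}: k\in K,\ c^*_{kj}>0\},
\]
with the conventions $\min\emptyset=\infty$ and $0\cdot\infty=0$. Then
$X_K(z)\le x$ if and only if $z\le\beta$. By \eqref{eq:mono}, every point of the
context satisfies $z_j\le X_j\le\beta_j$.

\section{Auxiliary graphs}\label{sec:aux}

\subsection{Impact graphs and the source DAG}
We recall the definitions of \cite[Section 3]{AKLT}, discarding as there the null
set of tied points. The \emph{impact graph} of an untied point has the edges
$\rho(i)\to i$ with $\rho(i)\neq i$. The untied points with impact graph $g$ form
an open set $\E(g)$, which has positive probability whenever it is non-empty. On
$\E(g)$ the map $z\mapsto X_K$ is linear, of rank $|\rho(K)|$.

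\begin{definition}\label{def:source}
A context $\{X_K=x\}$ is \emph{possible} if it meets some $\E(g)$. Among the graphs
$g$ for which it does, those of least rank $|\rho(K)|$ are \emph{compatible} with
it. A node $j$ is \emph{constant under} $g$ if $X_j$ takes only one value on
$\E(g)\cap\{X_K=x\}$. It is \emph{constant} if $X_j$ takes only one value on the
union of these sets over all compatible $g$.\footnote{Definition 3.10 of
\cite{AKLT} phrases constancy through the values $x_j$ for which the enlarged
context $\{X_{K\cup j}=x_{K\cup j}\}$ is possible. We state it as it is used in the
examples of that paper. The proof of Theorem~\ref{thm:main} works with either
wording: it uses only that nodes of $K$ are constant, and it shows other nodes to
be non-constant by exhibiting generic points, to which Lemma~\ref{lem:colour}(a)
applies with $K\cup\{j\}$ in place of $K$.}

The \emph{source DAG} $\C(x)$ is the union of the compatible graphs with the
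following edges $j\to i$ deleted: those with $j$ constant, and those with $i$ not
constant and $j$ constant under every compatible graph that contains the edge.
\end{definition}

\subsection{Generic points}
Let $\Lambda$ be the multiplicative group generated by the positive numbers
$c^*_{ij}$. The \emph{colour} of $a>0$ is its coset $a\Lambda$, and $a\sim b$ means
that $a$ and $b$ have the same colour. Call $z$ \emph{generic} if its coordinates
have distinct colours. Since $\Lambda$ is countable and the innovations are
independent and atom-free, $Z$ is almost surely generic.

Generic points are untied, and $X_i\sim z_{\rho(i)}$ at every untied point.
Therefore, at a generic point,
\begin{equation}\label{eq:colour}
\rho(i)=\rho(j)\iff X_i\sim X_j .
\end{equation}
Let $F=F(x)$ be the set of generic points in the context $\{X_K=x\}$, and call $x$
\emph{regular} if $F\neq\emptyset$. For almost every $x$ we have $\P_x(F)=1$; from
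now on we include this property in the phrase ``almost every $x$''. For regular
$x$, the \emph{block} of $k\in K$ is the set $B(k)$ of values taken by $\rho(k)$ on
$F$. If $\rho(k)=j$ at $z\in F$, then $x_k=c^*_{kj}z_j\le c^*_{kj}\beta_j\le x_k$.
Hence
\begin{equation}\label{eq:hit}
x_k=c^*_{kj}\beta_j\qquad\text{for } j\in B(k).
\end{equation}

\begin{lemma}\label{lem:colour}
Let $x$ be regular.
\begin{enumerate}[{\rm(a)}]
\item The impact graph of every point of $F$ is compatible with the context.
\item For $k,\ell\in K$, the blocks $B(k)$ and $B(\ell)$ are equal if
$x_k\sim x_\ell$ and disjoint otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
At any untied point of the context, $x_k\sim z_{\rho(k)}$ for all $k\in K$. So
$|\rho(K)|$ is at least the number of colours in $x$. By \eqref{eq:colour} this
bound is attained at every point of $F$, which proves (a). If $x_k\sim x_\ell$,
then $\rho(k)=\rho(\ell)$ throughout $F$. Conversely, if $j\in B(k)\cap B(\ell)$,
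then $x_k\sim\beta_j\sim x_\ell$ by \eqref{eq:hit}. This proves (b).
\end{proof}

\section{Representing the conditional distribution}\label{sec:rep}

\subsection{Splitting the innovations}
The only probabilistic step in the proof is the following.

\begin{lemma}\label{lem:split}
For almost every $x$ and every $A\subseteq V$, if the random set
$\{k\in K:\rho(k)\in A\}$ is $\P_x$-almost surely constant, then $Z_A$ and
$Z_{V\setminus A}$ are independent under $\P_x$.
\end{lemma}

\begin{proof}
There are finitely many choices of $A$ and of the constant value $L\subseteq K$, so
we may fix both. For $k\in K$ put
\[
U_k=\bigvee_{j\in A}c^*_{kj}Z_j,\qquad W_k=\bigvee_{j\notin A}c^*_{kj}Z_j,
\qquad\text{and let}\qquad Y=(U_L,W_{K\setminus L}).
\]
The vector $Y$ consists of a function of $Z_A$ and a function of
$Z_{V\setminus A}$. So the conditional distribution $\Q_y$ of $Z$ given $Y=y$ can
be taken to be a product measure on $\Rplus^A\times\Rplus^{V\setminus A}$.

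Let $E=\{X_K=Y\}$. Since $X_K=U\vee W$, we have $E=\{U\le Y,\ W\le Y\}$. Given
$Y=y$, this is the rectangle $R_y=\{U\le y\}\cap\{W\le y\}$. Thus, for bounded
measurable $f$,
\[
\int_E f(X_K,Z)\,d\P=\int\!\!\int_{R_y}f(y,z)\,\Q_y(dz)\,\P(Y\in dy).
\]
Uniqueness of conditional distributions now gives
\begin{equation}\label{eq:rect}
\P_x(\,\cdot\cd E)=\Q_x(\,\cdot\cd R_x)
\qquad\text{for almost every $x$ with }\P_x(E)>0 .
\end{equation}
The right-hand side is a product measure conditioned on a rectangle, hence a
product measure. Finally, $E$ occurs whenever $\{k\in K:\rho(k)\in A\}=L$, so the
hypothesis gives $\P_x(E)=1$.
\end{proof}

\subsection{A criterion for independence}
For regular $x$ and $i\in V$ define
\[
\alpha_i=\inf_{z\in F}X_i(z),\qquad M(i)=\{j\in V: c^*_{ij}\beta_j>\alpha_i\},
\]
and write $M(I)=\bigcup_{i\in I}M(i)$. On $F$ we have $X_i\ge\alpha_i$, while the
terms of \eqref{eq:model} with $j\notin M(i)$ are at most $\alpha_i$. Therefore
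\begin{equation}\label{eq:rep}
X_i=\alpha_i\vee\bigvee_{j\in M(i)}c^*_{ij}Z_j\qquad\text{on }F.
\end{equation}
This identity takes the place of \cite[Theorem 4.3]{AKLT}. Consider the condition
\begin{equation}\label{eq:crit}
M(I)\cap M(J)=\emptyset,\quad\text{and no block meets both $M(I)$ and $M(J)$.}
\end{equation}

\begin{proposition}\label{prop:crit}
For almost every $x$, condition \eqref{eq:crit} implies that $X_I$ and $X_J$ are
independent under $\P_x$.
\end{proposition}

\begin{proof}
Let $A$ be the union of $M(I)$ and the blocks that meet it. By \eqref{eq:crit}, $A$
is disjoint from $M(J)$. By Lemma~\ref{lem:colour}(b), each block is contained in
$A$ or disjoint from it, so $\{k\in K:\rho(k)\in A\}$ is constant on $F$.
Lemma~\ref{lem:split} shows that $Z_A$ and $Z_{V\setminus A}$ are independent under
$\P_x$. By \eqref{eq:rep}, $X_I$ is a function of the former and $X_J$ of the
latter.
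\end{proof}

\section{Markov properties}\label{sec:markov}

\subsection{Graphs and separation}
The remaining definitions are from \cite[Section 5.1]{AKLT}.

\begin{definition}
The \emph{conditional reachability DAG} $\D^*_K$ has an edge $j\to i$ if some
directed path in $\D$ from $j$ to $i$ does not factor through $K$. The
\emph{critical DAG} $\D^*_K(C)$ has an edge $j\to i$ if $j\ne i$, $c^*_{ij}>0$, and
no critical path from $j$ to $i$ factors through $K$. In particular
$\D^*_K(C)\subseteq\D^*_K$.
\end{definition}

\begin{definition}
A path between $i$ and $j$ in a DAG is \emph{$*$-connecting} if, up to exchanging
$i$ and $j$, it has one of the forms
\[
j\to i,\qquad j\leftarrow t\to i,\qquad j\to k\leftarrow i,\qquad
j\leftarrow t\to k\leftarrow i,\qquad j\leftarrow t\to k\leftarrow s\to i,
\]
with $k\in K$ and all other nodes outside $K$. We write $I\starse J\cd K$ if there
is no such path between $I$ and $J$.
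\end{definition}

For $i\notin K$, let $\fa(i)$ consist of $i$ and its parents outside $K$. Distinct
nodes $i,j\notin K$ are $*$-connected if and only if
\begin{equation}\label{eq:conn}
\fa(i)\cap\fa(j)\ne\emptyset,\quad\text{or some $k\in K$ has parents in both
$\fa(i)$ and $\fa(j)$.}
\end{equation}
Indeed, the first alternative describes the first two forms. When it fails, the
second alternative describes the other three.

\subsection{Proof of the main theorem}
Let $x$ be regular. Call $k\in K$ \emph{leading} if there is no $\ell\in K$ with
$\ell<k$ and $x_\ell\sim x_k$. By Lemma~\ref{lem:colour}(b), every block is the
block of a leading node. Let $\H(x)$ be the graph with the edges
\begin{enumerate}[(E1)]
\item $j\to i$, where $i\notin K$ and $j\in M(i)\setminus\{i\}$;
\item $j\to k$, where $k\in K$ is leading and $j\in B(k)$ is not constant.
\end{enumerate}

\begin{lemma}\label{lem:edges}
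For $i\notin K$, no element of $M(i)$ is constant. Moreover, $\H(x)$ is a subgraph
of both $\C(x)$ and $\D^*_K(C)$.
\end{lemma}

\begin{proof}
Let $j\in M(i)$ and choose $z\in F$ with $X_i(z)<c^*_{ij}\beta_j$. Raise $z_j$ to a
value $t$ with $X_i(z)/c^*_{ij}<t<\beta_j$. This leaves $X_K$ unchanged, so for all
but countably many $t$ the new point is in $F$. It has $\rho(i)=j$ and hence
$X_j=t$. Two of these points share an impact graph $g$, which is compatible by
Lemma~\ref{lem:colour}(a), and $j$ is not constant under $g$. So $j$ is not
constant, and if $j\neq i$ then $j\to i$ belongs to $\C(x)$. If a critical path
from $j$ to $i$ contained a node $k\in K$, we would have
\[
c^*_{ij}\beta_j=c^*_{ik}c^*_{kj}\beta_j\le c^*_{ik}x_k\le\alpha_i,
\]
contrary to $j\in M(i)$. This settles the edges (E1).

Let $j\to k$ be of type (E2), and choose a point of $F$ with $\rho(k)=j$. Its
impact graph is compatible, $k$ is constant and $j$ is not, so $j\to k$ belongs to
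$\C(x)$. If a critical path from $j$ to $k$ had an interior node $\ell\in K$, then
$\ell<k$, and $\rho(\ell)=j$ by \eqref{eq:source}. Thus $x_\ell\sim x_k$, which is
impossible because $k$ is leading.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:crit} fails at a regular $x$. Then there are $i\in I$ and
$j\in J$ such that $M(i)$ and $M(j)$ intersect, or both meet $B(k)$ for some
leading $k$. Their elements are not constant, and so lie outside $K$. In $\H(x)$ we
therefore have $M(i)\subseteq\fa(i)$ and $M(j)\subseteq\fa(j)$, and
\eqref{eq:conn} holds. By Lemma~\ref{lem:edges}, $I$ and $J$ are $*$-connected in
$\C(x)$, in $\D^*_K(C)$, and hence in $\D^*_K$.

So $*$-separation in any one of the three graphs implies \eqref{eq:crit}.
Proposition~\ref{prop:crit} now gives (b), (c), and the implication in (a) for
almost every $x$. To obtain it in every possible context, redefine $\P_x$ on the
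exceptional null set as the point mass at $z$, where $z_j=\beta_j$ if this is
finite and $z_j=1$ otherwise.
\end{proof}

\begin{remark}
The reference to a version in (a) cannot be avoided, even if $\P_x$ is required to
charge exactly the compatible graphs. Give unit weights to
$1\to5\leftarrow2\to6\leftarrow3\to7\leftarrow4$ and let $x_5=x_6=x_7=t$. This
context is possible but not regular. The compatible graphs have $\rho(K)$ equal to
$\{1,3\}$, $\{3,5\}$, $\{2,4\}$ or $\{2,7\}$. Under any such $\P_x$ the events
$\{X_1=t\}$ and $\{X_4=t\}$ have positive probability and exclude each other, yet
$1$ and $4$ are $*$-separated.
\end{remark}

\begin{remark}
We have not used the inclusion $\C(x)\subseteq\D^*_K(C)$ stated in
\cite[Lemma 5.3]{AKLT}, which can fail for edges into constant nodes. For
$1\to2\to3$ with unit weights, $K=\{2,3\}$ and $x_2=x_3$, the edge $1\to3$ is in
the first graph only. This is the reason for working with leading nodes.
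\end{remark}

\section{Completeness}\label{sec:complete}

We now turn to the converses \cite[Theorems 6.2, 6.18 and 6.19]{AKLT}. They need a
stronger hypothesis than the one stated there.

\begin{example}[Singular innovations]
Give unit weights to $1\to3\leftarrow2$, let $K=\{3\}$, and let $Z_1,Z_2,Z_3$ have
mutually singular, atom-free laws of full support. Then $X_3$ almost surely
determines $\rho(3)$. Lemma~\ref{lem:split} with $A=\{1\}$ gives
$X_1\ci X_2\cd X_3$. However, $1\to3\leftarrow2$ is a $*$-connecting path in all
three derived graphs, and it is effective in the sense defined below.\hfill$\Box$
\end{example}

\emph{In the rest of this section every innovation has a strictly positive Lebesgue
density on $\Rplus$.}

\subsection{The context-specific case}

\begin{lemma}\label{lem:support}
For almost every $x$:
\begin{enumerate}[{\rm(a)}]
\item every open set that meets $F$ has positive $\P_x$-probability;
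\item $\P_x(Z_v=t,\ v\notin\rho(K))=0$ for all $v\in V$ and $t>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) it suffices to treat one of the countably many open boxes $O$ with rational
corners that lie in some $\E(g)$. Let $m$ be the rank for $g$, and let
$N=\{x\in X_K(O):\P_x(O)=0\}$. Then $\P(Z\in O,\ X_K\in N)=0$. On each $\E(g')$ of
rank $m$, $X_K$ is an injective linear function of $m$ coordinates of $Z$. Applied
to $g$, together with positivity of the densities, this shows that $N$ has
$m$-dimensional measure zero. Applied to all such $g'$, it then gives
$\P(X_K\in N,\ |\rho(K)|=m)=0$. So $\P_x(|\rho(K)|=m)=0$ for almost every $x\in N$.
But if $O$ meets $F$, then $|\rho(K)|=m$ throughout $F$ by \eqref{eq:colour}. Hence
almost every such $x$ lies outside $N$.

For (b), use \eqref{eq:rect} with $A=\{v\}$ and $L=\emptyset$. The event $E$
contains $\{v\notin\rho(K)\}$, and under $\Q_x$ the variable $Z_v$ has its
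original, atom-free law.
\end{proof}

\begin{proposition}\label{prop:converse}
For almost every $x$, if \eqref{eq:crit} fails then $X_I$ and $X_J$ are dependent
under $\P_x$.
\end{proposition}

\begin{proof}
Suppose first that $v\in M(i)\cap M(j)$ with $i\in I$ and $j\in J$, and that $X_i$
and $X_j$ are independent. The open sets $\{X_i<c^*_{iv}\beta_v\}$ and
$\{X_j<c^*_{jv}\beta_v\}$ meet $F$. By Lemma~\ref{lem:support}(a) and independence,
they have a common point in $F$. Raising its $v$th coordinate towards $\beta_v$
gives a point of $F$ with $\rho(i)=\rho(j)=v\notin\rho(K)$. This is an open
condition on untied points, so it has positive probability, and it implies
$X_i/c^*_{iv}=Z_v=X_j/c^*_{jv}$. Almost surely, two independent variables can agree
only at one of their countably many atoms. This contradicts
Lemma~\ref{lem:support}(b).

Suppose now that $M(I)\cap M(J)=\emptyset$ and that $B(k)$ meets $M(i)$ and $M(j)$.
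As in \cite{AKLT}, we find two exclusive events of positive probability. Let
$E_i=\{X_i\sim x_k,\ X_i>\alpha_i\}$ and define $E_j$ likewise. On $F\cap E_i$ we
have $\rho(k)=\rho(i)\in M(i)$, so $F\cap E_i\cap E_j=\emptyset$. It remains to
show that $\P_x(E_i)>0$, the case of $E_j$ being the same.

Take $s\in M(i)\cap B(k)$ and $z\in F$ with $X_i(z)<c^*_{is}\beta_s$. Then
$z_s<\beta_s$, so by \eqref{eq:hit} the source $r$ of $k$ at $z$ is not $s$. Raise
$z_s$ to $\beta_s$ and lower $z_r$ to a value of a new colour. Since
$\beta_s\sim x_k\sim z_r$, the new point is generic. It is also in the context: the
nodes of $K$ with the colour of $x_k$ now receive their values from $s$, by
\eqref{eq:hit}, and the others keep their sources. At this point
$\rho(i)=\rho(k)=s$ and $X_i>\alpha_i$. This is an open condition that implies
$E_i$ on $F$, so Lemma~\ref{lem:support}(a) applies.
\end{proof}

A constant variable is independent of everything, so the converse of
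Theorem~\ref{thm:main}(a) concerns the non-constant nodes, called active in
\cite{AKLT}.

\begin{theorem}[Context-specific completeness]
For almost every $x$, if non-constant nodes $i\in I$ and $j\in J$ are $*$-connected
in $\C(x)$, then $X_I$ and $X_J$ are dependent under $\P_x$.
\end{theorem}

\begin{proof}
Let $g$ be compatible and $z\in\E(g)\cap\{X_K=x\}$. By the proof of
Lemma~\ref{lem:colour}(a), $|\rho(K)|$ equals the number of colours in $x$, so the
coordinates $z_r$, $r\in\rho(K)$, have distinct colours. Perturbing the other
coordinates shows that $F$ is dense in $\E(g)\cap\{X_K=x\}$. Consequently
$\alpha_i\le X_i\le\beta_i$ on this set, and the parents of $k\in K$ in $\C(x)$ lie
in $B(k)$.

Since $i$ is not constant, $\alpha_i<\beta_i$, that is, $i\in M(i)$. If $v\to i$ is
in $\C(x)$, then $v$ is not constant under some compatible $g$ containing this
edge. At some point of $\E(g)\cap\{X_K=x\}$ we then have
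$\alpha_i\le X_i=c^*_{iv}X_v<c^*_{iv}\beta_v$, so $v\in M(i)$. Thus
$\fa(i)\subseteq M(i)$ in $\C(x)$, and likewise for $j$. By \eqref{eq:conn},
condition \eqref{eq:crit} fails, and Proposition~\ref{prop:converse} applies.
\end{proof}

\subsection{The context-free cases}
For a $*$-connecting path $\pi$ in $\D^*_K(C)$, let $\Theta$ be the $K\times K$
matrix with zero diagonal and
\[
\theta_{k\ell}=c^*_{k\ell}\vee\bigvee_{j\to i\in\pi}
\frac{c^*_{kj}c^*_{i\ell}}{c^*_{ij}},\qquad k\ne\ell .
\]
This is the matrix $\Gamma_{KK}\vee\Xi^\pi_K$ of \cite{AKLT}, and $\pi$ is called
\emph{effective} if its maximum geometric cycle mean $\lambda(\Theta)$ is less than
one. Equivalently, there is $y\in\Rplus^K$ such that
\begin{equation}\label{eq:eff}
c^*_{k\ell}y_\ell<y_k\quad\text{and}\quad
c^*_{kj}c^*_{i\ell}y_\ell<c^*_{ij}y_k
\qquad\text{for all $k\neq\ell$ in $K$ and all $j\to i\in\pi$.}
\end{equation}
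The equivalence is standard \cite[Section 1.6]{But}. In one direction, multiply the
inequalities around a cycle. In the other, take $\lambda(\Theta)<\mu<1$ and let
$y_k$ be the largest weight under $\Theta/\mu$ of a possibly empty walk ending at
$k$.

\begin{theorem}[Completeness for fixed $C$]\label{thm:eff}
The statement $X_I\ci X_J\cd X_K$ fails if and only if $\D^*_K(C)$ contains an
effective $*$-connecting path between $I$ and $J$.
\end{theorem}

\begin{proof}
Suppose that the statement fails. By Proposition~\ref{prop:crit} and the proof of
Theorem~\ref{thm:main}, there are a regular $x$ and a $*$-connecting path $\pi$ in
$\H(x)\subseteq\D^*_K(C)$. We check \eqref{eq:eff} for $y_k=(1+\varepsilon)^kx_k$
with $\varepsilon>0$ small. The first inequality holds because
$c^*_{k\ell}x_\ell\le x_k$, and $c^*_{k\ell}>0$ forces $\ell<k$. For an edge
$j\to i$ of type (E1) we have $c^*_{i\ell}x_\ell\le\alpha_i<c^*_{ij}\beta_j$. So
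the second inequality holds strictly at $x$, and hence at $y$. For an edge $j\to i$
of type (E2) and $k\neq i$, \eqref{eq:hit} gives $c^*_{kj}x_i\le c^*_{ij}x_k$.
Equality implies $x_k\sim x_i$ and so $k>i$. In either case
$c^*_{kj}y_i<c^*_{ij}y_k$. Combined with $c^*_{i\ell}y_\ell<y_i$ for $\ell\ne i$,
this gives the second inequality for all $k\neq\ell$.

Conversely, let $\pi$ be effective. The solutions of \eqref{eq:eff} form an open
set. If $z_K$ is a solution and the other coordinates are small, then $X_K=z_K$. So
with positive probability $X_K$ is a solution $x$ whose coordinates have distinct
colours. By Proposition~\ref{prop:converse} it suffices to show that
\eqref{eq:crit} fails at every such $x$. Letting the coordinates outside $K$ tend
to zero shows that $\alpha_i\le\bigvee_{\ell\in K}c^*_{i\ell}x_\ell$.

Let $j\to i$ be an edge of $\pi$ with $i\notin K$, or let $j=i$ be an endpoint of
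$\pi$. Then $c^*_{kj}c^*_{i\ell}x_\ell<c^*_{ij}x_k$ for all $k,\ell\in K$. For
$k\ne\ell$ this follows from \eqref{eq:eff}, using
$c^*_{ki}c^*_{i\ell}\le c^*_{k\ell}$ when $j=i$. For $k=\ell$ it holds because no
critical path from $j$ to $i$ factors through $K$, or by acyclicity when $j=i$.
Hence $\alpha_i<c^*_{ij}\beta_j$, that is, $j\in M(i)$.

Finally let $j\to i$ be an edge of $\pi$ with $i\in K$. Put $z_j=x_i/c^*_{ij}$ and
$z_k=x_k$ for $k\in K\setminus\{i\}$, and give the other coordinates small values
of new, distinct colours. By \eqref{eq:eff} this point is in $F$ and has
$\rho(i)=j$, so $j\in B(i)$. For each of the five forms of $\pi$, these memberships
contradict \eqref{eq:crit}.
\end{proof}

\begin{theorem}[Completeness for unspecified $C$]\label{thm:free}
If $I$ and $J$ are $*$-connected in $\D^*_K$, then $X_I\ci X_J\cd X_K$ fails for
some $C$ supported on $\D$.
\end{theorem}

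\begin{proof}
Let $\pi$ be a $*$-connecting path. Following \cite{AKLT}, choose for each of its
edges a corresponding directed path in $\D$ that does not factor through $K$, and
give weight one to the edges of these paths. Give weight zero to all other edges.
No edge of positive weight leaves $K$, and such edges enter at most one node of
$K$. So $\pi$ lies in $\D^*_K(C)$, and all left-hand sides in \eqref{eq:eff}
vanish. Now apply Theorem~\ref{thm:eff}.
\end{proof}

Since positive densities are a special case, Theorem~\ref{thm:free} shows that
$*$-separation in $\D^*_K$ is complete for the family of all max-linear Bayesian
networks over $\D$ with atom-free innovations.

\section{Outlook}
The proof of Proposition~\ref{prop:crit} uses only the representation
\eqref{eq:model} with non-negative coefficients. It therefore applies to any
max-linear model with positive coordinates and independent atom-free innovations.
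The graph enters only through Lemma~\ref{lem:edges}. The example of singular
innovations leaves a question open: for which innovation laws does
Proposition~\ref{prop:converse} hold for all networks?

\end{document}
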